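\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\CM}{\mathcal{H}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RCD}{RCD}

\title{Lusin-type approximation by orthogonal projection,\\
in Gaussian and $\RCD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Lusin--Lipschitz inequality of Ambrosio, Bru\`e and
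Trevisan for Sobolev functions on Gaussian and $\RCD(K,\infty)$ spaces. The
approximating function is the $L^2$ projection onto a convex set of Lipschitz
functions, and a single argument covers all the settings. It also applies to
$W^{1,1}$ and $BV$ functions on Gaussian spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

A Lusin-type theorem asserts that a function $f$ on a metric measure space
$(X,d,m)$ becomes Lipschitz once a set of small measure is discarded. In its
quantitative form, it provides $g\in L^p(X,m)$ such that
\begin{equation}\label{eq:lusin}
|f(x)-f(y)|\le d(x,y)\bigl(g(x)+g(y)\bigr).
\end{equation}
For $f\in W^{1,p}(\mathbb R^n)$ with $p>1$, a multiple of the maximal function of
$|\nabla f|$ will do (see \cite{Liu,Haj}). The argument extends to doubling spaces
with a Poincar\'e inequality \cite{HK}.

Ambrosio, Bru\`e and Trevisan \cite[Thm.~4.1]{ABT} proved \eqref{eq:lusin} in three
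settings without doubling: Da Prato's Sobolev spaces, the Wiener space and, for
$p=2$, $\RCD(K,\infty)$ spaces. They compare $f$ with its heat regularization $P_tf$
at time $t=d^2(x,y)$. The oscillation of $P_tf$ is estimated separately in each
setting, through regularity properties of the semigroup combined with log-convexity
or Wang's Harnack inequality. The error $f-P_tf$ is expressed by the square root of
the generator, and the integrability of $g$ comes from Stein's maximal theorem and
the Riesz inequalities. Shaposhnikov \cite{Sha} refined this scheme to reach Gaussian
Sobolev functions with $|\nabla f|\in L\log L$, and left $W^{1,1}$ and $BV$ open. We
know of no proof along other lines.

This note shows that \eqref{eq:lusin} can be obtained without any of these tools.
Suppose for simplicity that the curvature is nonnegative, and let $u$ be the
$\lambda$-Lipschitz function nearest to $f$ in $L^2$. The heat flow preserves the
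Lipschitz bound, so it cannot bring $u$ closer to $f$. This means that
$\int\scal{\nabla(f-u)}{\nabla u}\,dm\ge0$. Minimality also forces
$|\nabla u|=\lambda$ on $E=\{f\ne u\}$. Since $\nabla f=\nabla u$ outside $E$,
\begin{equation}\label{eq:idea}
\lambda^2m(E)=\int_E|\nabla u|^2\,dm\le\int_E\scal{\nabla f}{\nabla u}\,dm
\le\lambda\int_E|\nabla f|\,dm .
\end{equation}
Thus $f$ is $\lambda$-Lipschitz outside a set whose measure obeys the inequality of
the rising sun lemma. Letting $\lambda$ run over the powers of $2$ gives
\eqref{eq:lusin}.

Some ingredients of \eqref{eq:idea} have a history. Testing a variational inequality
with a regularization that preserves the constraint goes back to Brezis and
Stampacchia \cite{BS}, and our first step is one half of Ouhabaz's invariance
criterion \cite{Ouh}. The saturation of a gradient constraint is familiar from
Monge's problem \cite{EG}; here we derive it from a perturbation of the heat flow.
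Close in spirit is the use of an obstacle problem in place of the
Calder\'on--Zygmund decomposition by Ouyang, Spector and Stockdale \cite{OSS}, carried
over to Gaussian Riesz transforms in \cite{GM}. Their variational problem is a
different one, and we do not use their results.

We prove \eqref{eq:idea} in Section~\ref{sec:trunc} and deduce \eqref{eq:lusin}, in
the three settings, in Theorem~\ref{thm:main}. Only the Bakry--\'Emery estimate and
the Sobolev-to-Lipschitz property are needed. The proof also gives exponents
$p\neq2$ in $\RCD(K,\infty)$ spaces and the two cases left open in \cite{Sha}.

The statement in \cite{ABT} contains one more piece of information: a formula for an
admissible $g$. So that nothing is lost, Section~\ref{sec:formula} proves the
inequality for that function too, again by one argument for the three settings. The
maximal theorem and the Riesz inequalities occur only there, to give that particular
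function a meaning in $L^p$.

\section{Notation and preliminary results}

\subsection{The common framework}

In each setting, $m$ is a $\sigma$-finite Borel measure on a Polish space $X$, and
$d$ is a distance which may take the value $+\infty$. There is a Dirichlet form
$\En(u,v)=\int\scal{\nabla u}{\nabla v}\,dm$ with domain $\V=W^{1,2}$, whose
semigroup $P_t=e^{tL}$ satisfies $P_t1=1$. The Leibniz rule holds, and
$|\nabla u|=0$ a.e.\ on $\{u=0\}$. We shall check below that, for some $\kappa\ge0$
and all $u\in\V$:
\begin{itemize}
\item[(BE)] $|\nabla P_tu|\le e^{\kappa t}P_t|\nabla u|$ a.e.;
\item[(SL)] if $|\nabla u|\le\lambda$ a.e., then $u$ is $\lambda$-Lipschitz outside a
null set.
\end{itemize}

By the spectral theorem, $P_t$ maps $L^2$ continuously into $\V$, and $P_tu\to u$ in
$\V$ as $t\downarrow0$ if $u\in\V$. Moreover the symmetric forms
\[
\En_t(u,v):=\frac1t\int u\,(v-P_tv)\,dm
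\]
are nonnegative on $L^2$, and $\En_t(u,u)\uparrow\En(u,u)$ as $t\downarrow0$, the
limit being $+\infty$ if $u\notin\V$.

Differentiating $s\mapsto P_{t-s}(P_su\,P_sv)$ gives the usual interpolation identity
\cite[Sec.~4.7]{BGL}
\begin{equation}\label{eq:cov}
P_t(uv)-P_tu\,P_tv=2\int_0^tP_{t-s}\scal{\nabla P_su}{\nabla P_sv}\,ds,
\qquad u,v\in L^2 .
\end{equation}
By (BE) and Jensen's inequality,
$|\nabla P_tu|^2\le e^{2\kappa(t-s)}P_{t-s}|\nabla P_su|^2$. Taking $v=u$ in
\eqref{eq:cov} we get the reverse Poincar\'e inequality
\begin{equation}\label{eq:rev}
\sigma(t)|\nabla P_tu|^2+(P_tu)^2\le P_t(u^2),\qquad
\sigma(t):=2\int_0^te^{-2\kappa s}\,ds .
\end{equation}
Negative curvature is absorbed by working with the pointwise seminorm
\[
G(u):=\sqrt{|\nabla u|^2+\kappa u^2},
\]
which is just $|\nabla u|$ when $\kappa=0$.

\begin{lemma}\label{lem:G}
For $u\in\V$, $w\in L^2$ and $t>0$,
\[
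\text{\rm(i)}\quad G(P_tu)^2\le P_t\bigl(G(u)^2\bigr),\qquad\qquad
\text{\rm(ii)}\quad \sigma(t)\,G(P_tw)^2\le P_t(w^2).
\]
\end{lemma}
\begin{proof}
Note that $\kappa\sigma(t)=1-e^{-2\kappa t}$. For (i), add $\kappa$ times
\eqref{eq:rev} to $e^{-2\kappa t}|\nabla P_tu|^2\le P_t|\nabla u|^2$. For (ii), use
\eqref{eq:rev} and $\kappa\sigma(t)\le1$.
\end{proof}

\subsection{Gaussian spaces}

Let $X=H$ be a separable Hilbert space and $m$ a centered nondegenerate Gaussian
measure, with covariance $Q$ and Cameron--Martin space $\CM$; see \cite{Bog,DaP}. In
\emph{Da Prato's setting}, gradients and distances are those of $H$. In the
\emph{Wiener setting} they are those of $\CM$, with $d(x,y)=\infty$ if
$x-y\notin\CM$. The closure of smooth cylindrical functions in the norm
$\|u\|_p+\|\nabla u\|_p$ is denoted by $W^{1,p}(H,m)$ in the first case and by
$W^{1,p}_{\CM}(H,m)$ in the second. With $B=Q^{-1}$ and $B=I$ respectively, Mehler's
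formula reads
\[
P_tu(x)=\int_Hu\bigl(e^{-tB}x+\sqrt{I-e^{-2tB}}\,y\bigr)\,dm(y).
\]
Hence $\nabla P_tu=e^{-tB}P_t\nabla u$, and (BE) holds with $\kappa=0$.

Property (SL) is well known (cf.\ \cite{ES}). Let $u_n$ be the conditional
expectation of $u$ given the first $n$ coordinates in an eigenbasis of $Q$. Since $m$
is a product measure, $\nabla u_n$ is an orthogonal projection of the conditional
expectation of $\nabla u$. So $u_n$ is a Sobolev function of $n$ real variables with
$|\nabla u_n|\le\lambda$, and it has a $\lambda$-Lipschitz version. Finally
$u_n\to u$ a.e.\ by martingale convergence.

\subsection{\texorpdfstring{$\RCD(K,\infty)$}{RCD} spaces}

Here $|\nabla u|$ is the minimal weak gradient, $P_t$ is the heat flow, and we assume
as usual that $m$ has full support. The calculus rules and (SL) belong to the basic
theory \cite{AGS,AGMR}, and (BE) holds with $\kappa=K^-:=\max\{-K,0\}$ by \cite{Sav}.

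\section{Lipschitz truncation}\label{sec:trunc}

\begin{theorem}\label{thm:trunc}
For every $f\in\V$ and $\lambda>0$ there is $u\in\V$ with $G(u)\le\lambda$ a.e.\ such
that $E=\{f\ne u\}$ has finite measure and
\[
\lambda\,m(E)\le\int_EG(f)\,dm .
\]
\end{theorem}

\begin{proof}
By homogeneity we take $\lambda=1$. Let $\mathcal C$ be the closure in $L^2$ of the
convex set $\{v\in\V: G(v)\le1\}$, and let $u$ be the point of $\mathcal C$ nearest
to $f$. Then
\begin{equation}\label{eq:vi}
\int(f-u)(v-u)\,dm\le0\qquad\forall v\in\mathcal C .
\end{equation}

\emph{Step 1: testing with the heat flow.} By Lemma~\ref{lem:G}(i) and the continuity
of $P_t:L^2\to\V$, we have $G(P_tu)\le1$. So $v=P_tu$ is admissible in \eqref{eq:vi},
which gives $\En_t(f-u,u)\ge0$. By the Cauchy--Schwarz inequality,
$\En_t(u,u)\le\En_t(f,f)\le\En(f,f)$. Hence $u\in\V$, and letting $t\downarrow0$ we
find $G(u)\le1$ and $\En(f-u,u)\ge0$. The choice $v=0$ gives $\int(f-u)u\,dm\ge0$, so
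\begin{equation}\label{eq:energy}
\int\bigl(\scal{\nabla(f-u)}{\nabla u}+\kappa(f-u)u\bigr)\,dm\ge0 .
\end{equation}

\emph{Step 2: $G(u)=1$ a.e.\ on $E$.} Fix a set $A$ of finite measure and put
$w=\frac12(1-G(u)^2)1_A$. Then $0\le w\le\frac12$ and $G(u)^2\le1-2w$. By parts (i)
and (ii) of Lemma~\ref{lem:G},
\[
G(P_tu)\le\sqrt{1-2P_tw}\le1-P_tw,\qquad
G\bigl((P_tw)^2\bigr)\le2P_tw\;G(P_tw)\le\frac{P_tw}{\sqrt{\sigma(t)}} .
\]
Therefore both functions $v=P_tu\pm\sqrt{\sigma(t)}\,(P_tw)^2$ belong to
$\mathcal C$, and \eqref{eq:vi} yields
\[
\Bigl|\int(f-u)(P_tw)^2\,dm\Bigr|\le\frac{t}{\sqrt{\sigma(t)}}\,\En_t(f-u,u).
\]
As $t\downarrow0$, the right-hand side tends to $0$ because $\sigma(t)\sim2t$, while
$(P_tw)^2\to w^2$ in $L^2$. Thus $\int_A(f-u)(1-G(u)^2)^2\,dm=0$. Since $A$ is
arbitrary, the claim follows.

\emph{Step 3: conclusion.} By Step 2, $m(E)=\int_EG(u)^2\,dm<\infty$. The integrand
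in \eqref{eq:energy} vanishes a.e.\ outside $E$. On $E$ it is at most
$G(f)G(u)-G(u)^2=G(f)-1$.
\end{proof}

From now on $f$ denotes any fixed real-valued Borel representative.

\begin{corollary}\label{cor:sets}
Let $f\in\V$ or, in the Gaussian settings, let $f$ be of class $W^{1,1}$. For every
$\lambda>0$ there is a Borel set $E_\lambda$ such that $f$ is $\lambda$-Lipschitz on
$X\setminus E_\lambda$ and
\begin{equation}\label{eq:sets}
m(E_\lambda)\le\frac4\lambda\int\Bigl(G(f)-\frac\lambda2\Bigr)^+dm .
\end{equation}
\end{corollary}

\begin{proof}
If $f\in\V$, take the set $E$ of Theorem~\ref{thm:trunc}, enlarged by the null set
that (SL) provides for $u$. From
$\lambda m(E)\le\frac\lambda2m(E)+\int(G(f)-\frac\lambda2)^+dm$ we get
\eqref{eq:sets}, with $2$ in place of $4$.

In the Gaussian case, choose smooth cylindrical $f_n\to f$ in $W^{1,1}$ and a.e., and
let $E^n$ be the corresponding sets. By Mazur's lemma in $L^2$, there are convex
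combinations $\eta_j$ of $\{1_{E^n}:n\ge j\}$ converging a.e.\ to some $\eta$. Let
$E_\lambda$ consist of $\{\eta\ge\frac12\}$ and the null set where $f_n\not\to f$ or
$\eta_j\not\to\eta$. Then $m(E_\lambda)\le2\limsup_nm(E^n)$, which gives
\eqref{eq:sets}. If $x,y\notin E_\lambda$, then $\eta_j(x)+\eta_j(y)<1$ for large
$j$, so $x,y\notin E^n$ for infinitely many $n$. Hence
$|f(x)-f(y)|\le\lambda\,d(x,y)$.
\end{proof}

\section{The Lusin--Lipschitz inequality}

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$. In each of the following cases there is a Borel function
$g:X\to[0,\infty]$ with the stated properties, where $C_p$ depends only on $p$.
\begin{itemize}
\item[(1)] If $f\in W^{1,p}(H,m)$, then $\|g\|_p\le C_p\|\nabla f\|_p$ and
\[
|f(x)-f(y)|\le|x-y|\bigl(g(x)+g(y)\bigr)\qquad\forall x,y\in H .
\]
\item[(2)] If $f\in W^{1,p}_{\CM}(H,m)$, then $\|g\|_p\le C_p\|\nabla f\|_p$ and
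\[
|f(x+h)-f(x)|\le|h|_{\CM}\bigl(g(x+h)+g(x)\bigr)\qquad\forall x\in H,\ h\in\CM .
\]
\item[(3)] If $(X,d,m)$ is $\RCD(K,\infty)$, $f\in W^{1,2}(X,m)$ and $G(f)\in L^p$
(which is automatic for $p=2$), then
$\|g\|_p\le C_p\bigl\||\nabla f|+\sqrt{K^-}\,|f|\bigr\|_p$ and
\[
|f(x)-f(y)|\le d(x,y)\bigl(g(x)+g(y)\bigr)\qquad\forall x,y\in X .
\]
\end{itemize}
\end{theorem}

\begin{proof}
With the sets of Corollary~\ref{cor:sets}, define
\[
g:=\sup_{k\in\mathbb Z}\,2^{k+1}1_{E_{2^k}} .
\]
Let $0<d(x,y)<\infty$ and $M=\max\{g(x),g(y)\}$. Whenever $2^{k+1}>M$, neither point
lies in $E_{2^k}$, so $|f(x)-f(y)|\le2^kd(x,y)$. Taking the infimum over such $k$
gives $|f(x)-f(y)|\le M\,d(x,y)$. Finally, by \eqref{eq:sets},
\begin{align*}
\int g^p\,dm\le\sum_k2^{(k+1)p}m(E_{2^k})
&\le2^{p+2}\int G(f)\sum_{k:\,2^k<2G(f)}2^{k(p-1)}\,dm\\
&\le\frac{2^{2p+1}}{1-2^{1-p}}\int G(f)^p\,dm .\qedhere
\end{align*}
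\end{proof}

\begin{remark}[$W^{1,1}$ and $BV$]
In either Gaussian setting, let $f$ be an $L^1$ limit of smooth cylindrical functions
with $\|\nabla f_n\|_1\le V$. This covers $W^{1,1}$ and $BV$ functions (see
\cite{AMMP}). Theorem~\ref{thm:trunc} gives $m(E^n)\le V/\lambda$, so the limit
argument in Corollary~\ref{cor:sets} shows that $f$ is $\lambda$-Lipschitz outside a
set of measure at most $2V/\lambda$. Extending $f$ from the complement of this set,
as in \cite[Sec.~4]{Sha}, we obtain the Lusin approximation asked for there.
\end{remark}

\begin{remark}[Vector-valued maps]
Theorem~\ref{thm:main} holds with the same constants for maps into a separable
Hilbert space, $|\nabla f|$ being the Hilbert--Schmidt norm. Indeed,
Lemma~\ref{lem:G}(i) can be summed over components. In Step 2 one multiplies
$(P_tw)^2$ by an arbitrary unit vector $e$, and (SL) is applied to $\scal ue$ for a
countable dense set of such vectors.
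\end{remark}

\section{The explicit choice of \texorpdfstring{$g$}{g}}\label{sec:formula}

Let $f$ be as in Theorem~\ref{thm:main}, with $p=2$ in case (3). Put $a=2,1,0$ in
cases (1), (2), (3) respectively, and
\[
\varphi:=\sqrt{a-L}\,f,\qquad
g_*:=\sup_{t>0}P_t|\nabla f|+\sup_{t>0}|P_t\varphi| ,
\]
using versions that are continuous in $t$. In case (2) this is the function of
\cite[Thm.~4.1]{ABT}. In case (1) it is that function up to a factor $\sqrt2$, as the
generator there is $L/2$. In case (3), the first term is replaced in \cite{ABT} by
the larger quantity $(\sup_tP_t|\nabla f|^\alpha)^{1/\alpha}$, with $1<\alpha<2$.

These functions are in $L^p$ for the same reasons as in \cite{ABT}. Stein's theorem
\cite[p.~73]{Stein} states that $\|\sup_tP_t|F|\|_q\le C_q\|F\|_q$ for $q>1$. The
Riesz inequality $\|\varphi\|_p\le c_p\|f\|_{W^{1,p}}$ holds in the Gaussian cases
\cite{CG,Bog}, where it defines $\varphi$ by density. In case (3),
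$\|\varphi\|_2=\|\nabla f\|_2$.

\begin{theorem}\label{thm:formula}
There are an absolute constant $C$ and a null set $N$ such that
\begin{equation}\label{eq:formula}
|f(x)-f(y)|\le Ce^{2\kappa d^2(x,y)}\,d(x,y)\bigl(g_*(x)+g_*(y)\bigr)
\end{equation}
for all $x,y\notin N$ at finite distance.
\end{theorem}

We estimate $f-P_tf$ with the kernel of \cite[Prop.~2.1]{ABT}, whose short derivation
is included below. The three separate estimates of the oscillation of $P_tf$ in
\cite{ABT} are replaced by the next proposition. It imitates the classical argument
with two overlapping balls \cite{HK}, the Poincar\'e inequality being replaced by a
covariance bound in the style of \cite{BL}.

\begin{proposition}\label{prop:osc}
Let $f\in\V$ and $t>0$ with $\kappa t\le2$. For $x,y$ outside a null set and
$d^2(x,y)\le t$,
\begin{equation}\label{eq:osc}
|P_tf(x)-P_tf(y)|\le24e^2\sqrt t\,\bigl(P_t|\nabla f|(x)+P_t|\nabla f|(y)\bigr).
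\end{equation}
In case (3) the restriction on $d(x,y)$ can be dropped, at the cost of a factor
$e^{d^2(x,y)/\sigma(t)}$.
\end{proposition}

\begin{proof}
For rational $c\ne0$, let $\chi=1_{\{f>c\}}$ and $\theta=P_t\chi$. Either $\chi$ or
$1-\chi$ is in $L^2$, so \eqref{eq:cov}, \eqref{eq:rev} and (SL) can be used for
$\chi$ and $\theta$. For $s\le t$ we have $\sigma(s)\ge4s/9$ and
$P_s\chi-(P_s\chi)^2\le\frac14$, so \eqref{eq:rev} gives
$|\nabla P_s\chi|\le3/(4\sqrt s)$. By \eqref{eq:cov} and (BE),
\[
P_t(f\chi)-\theta\,P_tf\le3e^2\sqrt t\,P_t|\nabla f| .
\]
The left-hand side equals $P_t\bigl((f-c)^+\bigr)-\theta\,(P_tf-c)$, so Jensen's
inequality yields
\begin{equation}\label{eq:level}
(1-\theta)(P_tf-c)^++\theta\,(c-P_tf)^+\le3e^2\sqrt t\,P_t|\nabla f| .
\end{equation}
By (SL), $\theta$ is $3/(4\sqrt t)$-Lipschitz outside a null set. Discard the null
sets for all $c$, and let $d^2(x,y)\le t$. Then
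\begin{equation}\label{eq:overlap}
(1-\theta(x))+\theta(y)\ge\tfrac14 .
\end{equation}
If $P_tf(y)<c<P_tf(x)$, adding \eqref{eq:level} at $x$ and at $y$ gives
\[
\tfrac14\min\{P_tf(x)-c,\;c-P_tf(y)\}
\le3e^2\sqrt t\,\bigl(P_t|\nabla f|(x)+P_t|\nabla f|(y)\bigr).
\]
Letting $c$ tend to the midpoint of $P_tf(x)$ and $P_tf(y)$ proves \eqref{eq:osc}.

For distant points in case (3), we use Wang's inequality
$\theta(x)^2\le\theta(y)\,e^{d^2(x,y)/\sigma(t)}$, valid in $\RCD(K,\infty)$ spaces by
\cite{Li}. Since $1-r+r^2\ge\frac34$, it gives \eqref{eq:overlap} with right-hand
side $\frac34e^{-d^2(x,y)/\sigma(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $R_t=e^{-at}P_t$ and $k_t(s)=\pi^{-1/2}\bigl((s-t)^{-1/2}1_{s>t}-s^{-1/2}\bigr)$,
so that $\int_0^\infty|k_t|\,ds=4\sqrt{t/\pi}$. From $\Gamma(\frac12)=\sqrt\pi$ we get
$e^{-bt}-1=\int_0^\infty k_t(s)\sqrt b\,e^{-bs}\,ds$ for $b\ge0$. For $f\in\V$, the
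spectral theorem then gives
\begin{equation}\label{eq:time}
R_tf-f=\int_0^\infty k_t(s)R_s\varphi\,ds,\qquad\text{hence}\qquad
|R_tf-f|\le4\sqrt{t/\pi}\;g_*\quad\text{a.e.}
\end{equation}
In the Gaussian cases, the identity in \eqref{eq:time} and the estimate
\eqref{eq:osc} extend to $W^{1,p}$ by cylindrical approximation: the former in $L^p$,
the latter along an a.e.\ convergent subsequence.

Let $N$ collect the exceptional sets for all rational $t$. For distinct $x,y\notin N$,
with $d=d(x,y)<\infty$, write
\[
|f(x)-f(y)|\le|f-R_tf|(x)+|P_tf(x)-P_tf(y)|+|f-R_tf|(y).
\]
If $\kappa d^2\le1$, apply \eqref{eq:osc} and \eqref{eq:time} with a rational
$t\in(d^2,2d^2)$. Otherwise we are in case (3), and we take a rational
$t\in(1/\kappa,2/\kappa)$. Then $t\le2d^2$ and $\sigma(t)\ge1/(2\kappa)$, so the last
assertion of Proposition~\ref{prop:osc} gives \eqref{eq:formula}.
\end{proof}

Two remarks complete the comparison with the statement in \cite{ABT}.

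\begin{remark}[Exceptional sets]
Setting $g_*=\infty$ on $N$ makes \eqref{eq:formula} true everywhere. In the Gaussian
cases one may instead, as in \cite{ABT}, evaluate $g_*$ at each point by Mehler's
formula on Borel representatives. Then, for a suitable representative of $f$ and
a.e.\ $x$, \eqref{eq:formula} holds on the whole of $X_x=\{y:d(x,y)<\infty\}$. This
set is $H$ in case (1) and $x+\CM$ in case (2).

Indeed, by the Cameron--Martin formula, the Mehler kernel at $y\in X_x$ has a density
with respect to the kernel at $x$, which depends $d$-continuously on $y$ in every
$L^q$, $q<\infty$. So, given $t>0$ and a Borel $F\in L^p$, for a.e.\ $x$ the function
$P_tF$ is finite and $d$-continuous on $X_x$, and it vanishes there if $F=0$ a.e.
Translating by a countable dense subset of $\CM$, we see that $X_x\setminus N$ is
dense in $X_x$ for a.e.\ $x$. Hence, for rational $t$, \eqref{eq:osc} holds for all
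pairs in $X_x$ with $d^2<t$. Applying $R_\varepsilon$ to the identity in
\eqref{eq:time} gives
$|R_{t+\varepsilon}f-R_\varepsilon f|\le4\sqrt{t/\pi}\,g_*$ on $X_x$, for rational
$t,\varepsilon>0$. Thus $R_\varepsilon f$ converges along the rationals, as
$\varepsilon\downarrow0$, at the points of $X_x$ where $g_*<\infty$. The limit is a
representative of $f$ to which the proof above applies with no further exceptions.
\end{remark}

\begin{remark}[Dependence on $K$]
Case (3) is stated in \cite{ABT} for $d(x,y)\le1/(K^-)^2$. On this range the constant
in \eqref{eq:formula} is absolute if $K\ge0$ or $K\le-1$. For $-1<K<0$ it depends on
$K$, as does the constant produced by the proof in \cite{ABT}.

This dependence is unavoidable. Otherwise, dilating the metric of a compact manifold
would give \eqref{eq:lusin} at all distances with $\|g\|_2\le C\|\nabla f\|_2$ and
$C$ universal. But join two $3$-spheres of radius $R$ by a neck of unit size, and let
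$f=\pm1$ on the two sides. Then $\|\nabla f\|_2$ stays bounded as $R\to\infty$, while
\eqref{eq:lusin} forces $g\ge c/R$ on one of the sides, so that $\|g\|_2^2\ge c'R$.
\end{remark}

\end{document}
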